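# Eigenvalues under arbitrary transduction, and the degree of the Thue–Morse word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sprunger, Tune, Endrullis and Moss proved that morphic words with multiplicatively independent dominant eigenvalues have no common aperiodic non-erasing transduct. They left erasing transducers open. We prove a sharp version of their theorem for all deterministic transducers, including erasing and two-way ones. We also determine the transducibility order exactly on a family of automatic words that eigenvalues cannot separate. It follows that the degree of the Thue–Morse word is not an atom.

## 1. Introduction

### Definitions

A *presentation* of an infinite word x is a triple (h, a, κ) in which h: A\* → A\* is a morphism prolongable on a, every letter of A occurs in u = h^ω(a), κ is a coding, and x = κ(u). If α is the spectral radius of the incidence matrix of h, then x is *α-substitutive* and α is the *dominant eigenvalue*.

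The *graph* of h has one edge b → c for each occurrence of c in h(b). A *component* is a strongly connected component containing a cycle. Its *radius* is the spectral radius of its adjacency matrix. Let Spec(h) ⊂ [1, ∞) be the set of radii of the components. Its maximum is α.

Numbers γ, γ′ ≥ 1 are *dependent* if γ^k = γ′^l for some integers k, l ≥ 1. An infinite word is *aperiodic* if it is not ultimately periodic.

A *two-way transducer* is a deterministic finite-state machine that starts on the first input letter. At each step it reads a letter, writes a possibly empty word, changes state, and moves left or right. We consider runs that never fall off the left end. The transducer is *one-way* if it always moves right, and *non-erasing* if it writes a nonempty word at every step.

We write x ≥ y if a one-way transducer maps x to y. The equivalence classes of this preorder are the *transducer degrees* [EHK]. The ultimately periodic words form the least degree. An *atom* is a minimal degree above it.

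### Previous results

The main theorem of Sprunger, Tune, Endrullis and Moss [STEM] is the following.

> If α, β > 1 are multiplicatively independent, then an α-substitutive word and a β-substitutive word have no common aperiodic image under non-erasing one-way transducers.

It rests on Durand's version of Cobham's theorem [Du]. The authors name erasing transducers as the next problem. The difficulty is that erasure exposes non-dominant eigenvalues of the morphism annotated with the transducer's states, and that morphism can be arbitrarily large.

Charlier, Leroy and Rigo [CLR] later analysed growth under an erasing *morphism*. Their example a ↦ abc, b ↦ bac, c ↦ ccc has dominant eigenvalue 3, yet erasing c gives the Thue–Morse word. So "non-erasing" cannot simply be deleted from the theorem above.

Pritykin [P] proved that one-way transducers preserve having a uniformly recurrent suffix. Berthé, Goulet-Ouellet, Karimov, Perrin and Vahanwala [BGKPV] recently proved the same for recurrent, linearly recurrent and primitive morphic suffixes.

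Endrullis, Karhumäki, Klop and Saarela [EKKS, Q3–Q5] list three test questions, to which I know of no published answer.

- Is the Thue–Morse degree an atom?
- Can the period-doubling word be recovered after every third letter is dropped?
- Are the Thue–Morse and Mephisto Waltz words incomparable?

### New results

**Theorem 1.** Let x have presentation (h, a, κ) with dominant eigenvalue α. Suppose a two-way transducer T maps x to an aperiodic infinite word y. Then y is γ^k-substitutive for some γ ∈ Spec(h) and k ≥ 1. If T is non-erasing, or if x is uniformly recurrent, one can take γ = α.

Thus one finite set controls all transducers. For a presented word x, put Λ(x) = {α} if x is uniformly recurrent, and Λ(x) = Spec(h) otherwise.

**Theorem 2.** Let x and x′ be presented morphic words. Suppose no element of Λ(x) is dependent with an element of Λ(x′). Then every infinite word obtained from both x and x′ by two-way, possibly erasing, transducers is ultimately periodic. If the transducer on either side is non-erasing, the set Λ on that side can be replaced by the dominant eigenvalue alone.

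The theorem of [STEM] is the case of two non-erasing one-way transducers. Section 4 shows that the condition on the spectra is sharp.

The next theorem separates words with the same eigenvalue. Fix a prime p and a nontrivial continuous homomorphism χ from ℚ_p^× to a finite group. Call E ⊆ ℤ *admissible* if it is nonempty and has a period coprime to p. If e₀ < e₁ < ⋯ are the positive elements of E, put

χ|E = χ(e₀) χ(e₁) χ(e₂) ⋯.

**Theorem 3.** The words χ|E, for E admissible, are aperiodic. For admissible E and E′,

χ|E ≥ χ|E′ if and only if rE′ ⊆ E for some rational r > 0.

**Corollary 4.**

1. The degrees of the Thue–Morse, paperfolding and Mephisto Waltz words are not atoms. Below each lie an infinite descending chain and an infinite antichain.
2. The period-doubling word with every third letter dropped cannot be transduced back to the period-doubling word by a one-way transducer.
3. The Thue–Morse and Mephisto Waltz words have no common aperiodic transduct, even under two-way transducers. In particular, they are incomparable.

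### Results used

Besides standard facts on nonnegative matrices, we use three results.

- **(R1)** [Du] A word that is both α- and β-substitutive, with α, β > 1 not dependent, is ultimately periodic.
- **(R2)** [STEM, §3] The image of an α-substitutive word under a non-erasing morphism is α-substitutive.
- **(R3)** [P]; see also [BGKPV]. Let x be uniformly recurrent, and let s_n be the state of a deterministic finite automaton after reading x[0,n). Then the word (x(n), s_n)_{n≥0} has a uniformly recurrent suffix.

The standard facts include the following. We have Spec(h^k) = {γ^k : γ ∈ Spec(h)}. For a presentation, |h^n(a)|^{1/n} → α. If c_n counts the closed paths of length n at a vertex of a component, then limsup c_n^{1/n} is the radius of that component.

## 2. The morphism of visits

Fix x, T and y as in Theorem 1. Since y is aperiodic, no configuration of T repeats, so the head tends to infinity. Absorbing κ into T, we let T read u = h^ω(a).

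### Behaviours

An *entry* into a finite word, or an *exit* from it, is a state together with a direction of motion. The *behaviour* of the word is the partial map sending an entry to the resulting exit. The empty word is simply crossed.

The behaviour of a concatenation is determined by the behaviours of its factors [Sh]. Behaviours therefore form a finite monoid M, and we have a morphism φ: A\* → M.

There are finitely many morphisms A\* → M, and φ∘h^n determines φ∘h^{n+1}. Hence φ∘h^{2N} = φ∘h^N for some N ≥ 1. (This periodicity also underlies the proof of Dekking's closure theorem in [STEM].) Put H = h^N and ψ = φ∘H. Then

ψ∘H = ψ. (1)

In other words, H(b) and H²(b) have the same behaviour for every letter b.

### Visits

When T runs on a word H(w), cut that word into the blocks H(w(i)). A *visit* is the part of the run from an entry into a block until the next exit. Crossing an empty block counts as a visit. The *type* of a visit is (b, s), where b = w(i) and s is the entry.

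Let z be the sequence of types in the run on H(u) = u. Let D be the set of letters of z, and let d₀ be its first letter. Define two morphisms on D:

- G(b, s) is the output written during a visit of type (b, s).
- F(b, s) is the sequence of types of the visits made when T enters H(H(b)) by s, until it leaves that word.

The word F(b, s) is finite by (1).

Now cut u into the larger blocks H²(u(i)). By (1), the visits to these larger blocks also have type sequence z. Refining each into visits to small blocks gives F(z) = z. In particular, F maps D into D\*.

The same argument shows, by induction on n, that F^n(b, s) lists the visits made when T enters H(H^n(b)) by s, until it leaves. Hence

z = F^ω(d₀) and y = G(z).

Moreover, GF^n(d₀) is the output written up to the first exit from the prefix H^{n+1}(a).

### Labels of paths

A path of length n from b to c in the graph of H corresponds to an occurrence H^n(b) = w c w′. Give it the *label* (ψ(w), ψ(w′)), consisting of a left and a right label. By (1), concatenation of paths multiplies labels by the rule

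(l, r)(l′, r′) = (ll′, r′r).

An edge of the graph of F is a visit to a particular block, so it projects to an edge of the graph of H. The same then holds for paths.

**Lemma 5.** Fix (b, s), (c, t) ∈ D. A path from b to c in the graph of H has at most one lift from (b, s) to (c, t). Whether it has one depends only on its label.

*Proof.* Let the path be H^n(b) = w c w′. A lift is a visit with entry t to the middle factor of H(w) H(c) H(w′), in the run that enters this word by s. Two such visits would put the run in a loop, whereas the run leaves the word. The entries into the middle factor are determined by s and the three behaviours ψ(w), ψ(c), ψ(w′). ∎

## 3. Proof of Theorem 1

Fix ν ≥ 1 such that m^ν is idempotent for all m ∈ M. For a letter b, put J_b = Mψ(b)M. By (1), the label (l, r) of any closed path at b satisfies

l ψ(b) r = ψ(b). (2)

The next lemma combines (2) with the standard stability argument for finite monoids.

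**Lemma 6.** Let π and τ be closed paths at b. If the left label e of π is an idempotent in J_b, then (πτπ)^ν also has left label e. The same holds for right labels.

*Proof.* Let f be the left label of (πτπ)^ν. It is idempotent, and ef = fe = f. By (2), ψ(b) ∈ MfM. Hence e = mfm′ for some m, m′ ∈ M.

It follows that eM ⊆ mfM, so |eM| ≤ |fM|. Since fM ⊆ eM, these two sets are equal. Thus e ∈ fM, which gives e = fe = f. The proof for right labels is identical. ∎

We can now show that the transducer creates no new radius except possibly 1.

**Proposition 7.** Spec(F) ⊆ Spec(H) ∪ {1}.

*Proof.* Let (b, s) lie in a component of F of radius ρ > 1. Let ρ′ be the radius of the component of b in the graph of H. By Lemma 5, projection is injective on closed paths at (b, s). Hence ρ ≤ ρ′.

Since ρ > 1, there are two distinct closed paths of the same length n at (b, s). Their projections are two distinct occurrences of b in H^n(b). The earlier occurrence has its right label in J_b, and the later one has its left label in J_b.

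Let π be the ν-th power of the concatenation of these two projections. Both labels of π are idempotents in J_b, and π lifts to a closed path at (b, s).

Let τ be any closed path at b. By Lemma 6, (πτπ)^ν has the same label as π. So there is a closed path τ′ at b such that πττ′ has the same label as π. Only the label of τ′ matters, and there are finitely many labels. We can therefore choose τ′ with length bounded independently of τ.

By Lemma 5, πττ′ lifts to a closed path at (b, s). For a constant K, this injects the closed paths of length m at b into the closed paths of length at most m + K at (b, s). Hence ρ′ ≤ ρ. ∎

The following way of removing erasure is essentially contained in [CLR]. Call a morphism f *stable* if, for each letter c, all the words f^n(c) with n ≥ 1 contain the same set of letters.

**Lemma 8.** Let F be any morphism prolongable on d₀, with all letters occurring in F^ω(d₀). Let G be a morphism such that y = G(F^ω(d₀)) is infinite. Then

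θ = lim |GF^n(d₀)|^{1/n}

exists and belongs to Spec(F). Moreover, y = g(f^ω(d₀)), where f and g are non-erasing, f is stable, all letters of f occur in f^ω(d₀), and f has dominant eigenvalue θ^k for some k ≥ 1. In particular, y is θ^k-substitutive.

*Proof.* Choose k such that F^k is stable, by taking an idempotent power of the Boolean incidence matrix. Call d *dead* if GF^k(d) is empty, and *live* otherwise.

By stability, GF^{2k}(d) is empty exactly when d is dead. Thus F^k(d) contains a live letter exactly when d is live.

On live letters, let f be F^k followed by deletion of the dead letters, and let g = GF^k. Both morphisms are non-erasing, f is stable, and

g f^n(d₀) = GF^{k(n+1)}(d₀).

No path leads from a dead letter to a live one, so every component of f is a component of F^k. The lengths |GF^n(d₀)| are nondecreasing. Hence θ exists, and θ^k is the dominant eigenvalue of f. This gives θ ∈ Spec(F). The last assertion follows from (R2). ∎

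Apply Lemma 8 to the morphisms of Section 2, and put γ = θ^{1/N}. Then y is substitutive for a positive power of γ, and Proposition 7 gives γ ∈ Spec(h) ∪ {1}. Three points remain.

**(a) If 1 ∉ Spec(h), then γ > 1.**

In this case the component of a has radius greater than 1. So H^n(a) = a w a w′ for some n. Let λ and μ be the closed paths at a given by these two occurrences.

The path π = λ^ν has label (1, e), where e is an idempotent in J_a. Let l be the left label of μ. By Lemma 6, the paths

π₁ = π^{2ν+1} and π₂ = (πμπ)^ν

have labels (1, e) and (l^ν, e). They are distinct and have the same length, say L. Applying (2) to μ^ν and using that l^ν is idempotent gives l^ν ψ(a) = ψ(a).

Since y is infinite, some visit to a block other than the first produces output. Let d be its type. This visit is a path from d₀ to d in the graph of F. Its projection τ has left label in ψ(a)M, because the prefix before that block begins with a.

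Prefixing πτ by any product of copies of π₁ and π₂ therefore leaves its label unchanged. The path πτ lifts to a path from d₀ to d, since λ lifts to the closed path at d₀ given by the first letter of F^n(d₀). By Lemma 5, there are at least 2^j paths of length jL + |πτ| from d₀ to d. As G(d) is nonempty, θ > 1.

Thus γ ∈ Spec(h) in all cases. In particular, γ ≤ α.

**(b) If T is non-erasing, then γ = α.**

Here |GF^n(d₀)| ≥ |H^{n+1}(a)|, so θ ≥ α^N.

**(c) If x is uniformly recurrent, then γ = α.**

View T as reading x again. Let x̂(i) be the pair consisting of x(i) and the behaviour of x[0,i). By (R3), x̂ has a uniformly recurrent suffix.

Choose a position i in this suffix at which T writes a nonempty word at some step. Choose L such that, up to that step, the head has stayed below position i + L.

Suppose x̂[j, j+L) = x̂[i, i+L). Then x[0,j) and x[0,i) have the same behaviour and are followed by the same L letters. Hence T writes at position j before it reads position j + L.

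Such positions j occur with bounded gaps. So, for some ε > 0, T writes at least εn − O(1) letters before leaving x[0,n). Again θ ≥ α^N.

This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We need the analogue of (R1) when one eigenvalue is 1. It is due to Durand and Rigo [DR, Theorem 26]. We include a short independent proof.

**Lemma 9.** A word y that is both 1-substitutive and β-substitutive, with β > 1, is ultimately periodic.

*Proof.* Suppose y is aperiodic. Write y = g(f^ω(a)) as in Lemma 8, with dominant eigenvalue 1. Call a letter c *growing* if |f^n(c)| → ∞.

Choose a growing letter c such that every growing letter reachable from c leads back to c. Then c lies in a component. Stability and radius 1 force this component to be a single loop. So f(c) = w c w′, where ww′ is nonempty and contains no growing letter.

The sequences of words f^n(w) and f^n(w′) are ultimately periodic. Hence y has arbitrarily long factors with some fixed period P.

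Put y′(n) = 1 if n ≥ P and y(n) ≠ y(n−P), and put y′(n) = 0 otherwise. Call a factor 10^k1 a *gap* of length k. The word y′ has infinitely many 1s and unbounded gaps. By the non-erasing case of Theorem 1, it is both 1-substitutive and β′-substitutive for some β′ > 1.

Take either representation y′ = g(f^ω(a)) supplied by Lemma 8, and put w_j(c) = g f^{j+1}(c). By stability, whether w_j(c) contains a 1 is independent of j ≥ 0. If it does, call c *marked*.

A gap in w_{j+1}(c) either lies inside one w_j(c′), or runs between the images of two consecutive marked letters of f(c). Index the finitely many occurrences of such pairs by i, and let ℓ_i(j) be the corresponding gap length. Then:

- Apart from a fixed finite set, every gap length in w_n(a) is some ℓ_i(j) with j < n.
- Every ℓ_i(j) with j < n−1 is a gap length in w_n(a), because every letter occurs in f(a).

In the representation with eigenvalue greater than 1, |w_n(a)| grows exponentially. So a prefix of y′ of length m has O(log m) distinct gap lengths.

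Now use the representation with eigenvalue 1. Let L_j(c) be the number of leading zeros of w_j(c), which is its whole length if c is unmarked. Then L_{j+1} = B L_j, where B is a nonnegative integer matrix bounded entrywise by the adjacency matrix of f. By Kronecker's theorem, the nonzero eigenvalues of B are roots of unity. The same argument applies to trailing zeros.

Each ℓ_i is a sum of such counts, so it is eventually polynomial on each residue class of some modulus. At least one ℓ_i is unbounded. Hence, for some ε > 0 and all large n, w_n(a) has at least εn distinct gap lengths. But |w_n(a)| is polynomially bounded in n, which contradicts the logarithmic bound. ∎

*Proof of Theorem 2.* Let y be a common aperiodic transduct. By Theorem 1, y is γ^k-substitutive and γ′^l-substitutive, with γ ∈ Λ(x) and γ′ ∈ Λ(x′). On a non-erasing side we can take the dominant eigenvalue.

By hypothesis, γ and γ′ are not dependent. If both exceed 1, this contradicts (R1). Otherwise exactly one equals 1, which contradicts Lemma 9. ∎

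**Sharpness.** Suppose two spectra contain a dependent pair. After raising each spectrum to a suitable power, they share an element γ, and there is a morphism f with Spec(f) = {γ} and an aperiodic fixed point y = f^ω(a):

- If γ = 1, use a ↦ ab, b ↦ bc, c ↦ c.
- If γ ≥ 2 is an integer, use a ↦ a^{γ−1}b, b ↦ a^γ.
- If no power of γ is an integer, use any prolongable primitive morphism with eigenvalue γ. An ultimately periodic fixed point would have rational letter frequencies, forcing γ to be rational.

For each other element of the desired spectrum, adjoin an irreducible morphism of that radius on new letters, and append one of its letters to f(a). Erasing the new letters recovers y. Both powered spectra are thus realised by words with the common aperiodic transduct y.

## 5. Proof of Theorem 3

The proof has two main steps. We first show that any transduction between these words can be replaced by one that runs at constant speed. We then show that such a transduction cannot create a p-adic discontinuity.

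Write v for the p-adic valuation. Fix c ≥ 1 such that χ is trivial on 1 + p^c ℤ_p. Every neighbourhood of 0 contains nonzero points at which χ takes different values: take p^n and p^n t, with χ(t) ≠ 1 and n large.

### Two lemmas

**Lemma 10.** There is a constant C with the following property. Let b, e, Δ ≥ 1 be integers with p ∤ b. If

χ(bn + e) = χ(b(n + Δ) + e)

for L consecutive natural numbers n, then L < C p^{v(Δ)}.

*Proof.* Choose nonzero t₁, t₂ ∈ p^c ℤ_p with χ(t₁) ≠ χ(t₂). Put k = c + max(v(t₁), v(t₂)), C = p^k and s = v(Δ).

If L ≥ p^{s+k}, the numbers bn + e in question cover all residues modulo p^{s+k}. Choose two of them, m₁ and m₂, with m_i ≡ p^s t_i modulo p^{s+k}. Both m_i/(p^s t_i) and (m_i + bΔ)/(bΔ) lie in 1 + p^c ℤ_p. Therefore

χ(p^s t_i) = χ(m_i) = χ(m_i + bΔ) = χ(bΔ)

for i = 1, 2. This is a contradiction. ∎

In particular, (χ(bn+e))_{n≥0} is aperiodic. Every χ|E has an arithmetic subsequence of this form, so χ|E is aperiodic.

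Call ζ ∈ ℤ_p *regular* for a sequence I if I is constant on ℕ ∩ U for some neighbourhood U of ζ.

**Lemma 11.** Let σ_{k+1} = δ(σ_k, I(k)) be a run of a deterministic finite automaton, and let O(k) be a function of σ_k. Suppose every natural number is regular for O. If ζ−1, ζ−2, … are all regular for I, then ζ is regular for O.

*Proof.* For η ∈ ℤ_p, let Σ(η) be the set of states s such that every neighbourhood of η contains infinitely many k with σ_k = s. This set is nonempty.

For η′ close enough to η, we have Σ(η′) ⊆ Σ(η). Hence the set Ω on which |Σ| attains its minimum is open and nonempty, and Σ is locally constant on Ω.

If η is regular for I, with local value i, then Σ(η+1) = δ(Σ(η), i). In particular, |Σ(η+1)| ≤ |Σ(η)|.

The points ζ−n, for n ≥ 1, are dense in ℤ_p, so one of them lies in Ω. Applying the inequality repeatedly gives ζ ∈ Ω.

Fix s ∈ Σ(ζ). Every natural number k close enough to ζ has s ∈ Σ(k). Since k is regular for O, the value O(k) is the output attached to s. So ζ is regular for O. ∎

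### Sufficiency

Suppose rE′ ⊆ E. Then rE′ is a periodic set of integers, so its positive elements occupy a periodic set of positions in the enumeration of E. A transducer keeps the letters at these positions and multiplies each by χ(r)^{−1}. Its output is χ|E′.

### Necessity

Suppose χ|E ≥ χ|E′. Let b be a common period of E and E′ that is coprime to p. Choose a power q > 1 of p with q ≡ 1 (mod b) and χ(q) = 1. Define

u(n) = ( (χ(bn+e))_{e ∈ E∩[1,b]}, n mod p^c ),

y(n) = (χ(bn+e))_{e ∈ E′∩[1,b]}.

Then u ≥ χ|E ≥ χ|E′ ≥ y. So a one-way transducer T maps u to y.

**Step 1: self-similarity.** Every natural number is regular for u. Each factor of u therefore recurs along an arithmetic progression, and u is uniformly recurrent.

For 0 ≤ i < q, the letter u(qn+i) is determined by u(n) and i. This is clear for the residue coordinate. The e-coordinate is χ(bqn + t), where t = bi + e ∈ [1, bq].

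- If q divides t, then t/q ∈ [1,b] and t/q ≡ e (mod b). So t = qe, and the coordinate equals χ(bn+e).
- Otherwise v(t) < v(q), and the coordinate depends only on n mod p^c.

Thus u is a fixed point of a q-uniform morphism.

Apply Section 2, and rename q^N as q. Since T is one-way, it visits each block exactly once. We obtain a word z with z(n) = (u(n), s_n), a q-uniform morphism F, and a morphism G, such that

F(z) = z and y = GF^j(z) for all j ≥ 0.

The letter z(n+1) is determined by z(n) and u(n+1). By (R3), z has a uniformly recurrent suffix.

Since χ(q) = 1, each coordinate of y also satisfies

y(m)_e = y( mq^j + e(q^j−1)/b )_e. (3)

The offset e(q^j−1)/b is an integer in [0, q^j).

**Step 2: the average speed is rational.** Some letter of z with nonempty image under G occurs infinitely often, and hence with bounded gaps. Each F^j(d) is a factor of z of length q^j. For large j, all these words contain that letter.

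Divide the incidence matrix of F by q. The result is column-stochastic and has a power with a positive row. Its powers therefore converge to a matrix whose columns all equal the unique stationary vector. That vector is rational, as the unique solution of a rational linear system.

Consequently there is a rational number ρ such that, for every letter d of z,

|GF^j(d)| = ρ q^j + o(q^j). (4)

The bounded gaps give ρ > 0. Write ρ = R/S with positive integers R and S.

**Step 3: the error term cancels.** We claim that, for k ≥ 1, the word y[Rk, R(k+1)) is a function of

W(k) = z[Sk−1, S(k+1)+1).

Suppose W(k) = W(k′) with k < k′. Keep k and k′ fixed, and let j → ∞. By (4), the word GF^j(W(k)) has length (R+2ρ)q^j + o(q^j). It occurs in y at two positions

(Rk−ρ)q^j + o(q^j) and (Rk′−ρ)q^j + o(q^j).

Let Δ_j be the difference of these positions. Apply Lemma 10 to one coordinate of y. It gives a constant j₀ such that q^{j−j₀} divides Δ_j for all large j.

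The integer Δ_j − R(k′−k)q^j is then both a multiple of q^{j−j₀} and o(q^j). So it is zero for large j.

For large j, the first occurrence covers the interval [Rkq^j, R(k+1)q^j). Hence

y[Rkq^j, R(k+1)q^j) = y[Rk′q^j, R(k′+1)q^j).

By (3), y[Rk, R(k+1)) = y[Rk′, R(k′+1)). This proves the claim.

**Step 4: comparing discontinuities.** For k ≥ 0, put

σ_k = z[Sk, S(k+3)), I(k) = u[S(k+3), S(k+4)), O(k) = y[R(k+1), R(k+2)).

Then σ_{k+1} is determined by σ_k and I(k). The word σ_k contains W(k+1) at a fixed offset, so it determines O(k).

The coordinates of O(k) are exactly the values

χ(bRk + t), for t ∈ E′ ∩ (bR, 2bR].

Every natural number is therefore regular for O, and Lemma 11 applies.

The coordinates of I(k) are residues modulo p^c and finitely many values χ(bSk + t) with t ∈ E. Thus η ∈ ℤ_p is regular for I unless −bSη ∈ E.

Now take any t ∈ E′ with t/R ∈ ℤ_p. Choose m ∈ ℤ such that t₁ = t + bRm lies in (bR, 2bR], and put ζ = −t₁/(bR) ∈ ℤ_p. The coordinate

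χ(bRk + t₁) = χ(bR) χ(k − ζ)

is nonconstant on the natural numbers in every neighbourhood of ζ. Indeed, ℕ − ζ is dense in ℤ_p, and χ is locally constant away from 0 but nonconstant near 0. So ζ is not regular for O.

By Lemma 11, some ζ−n with n ≥ 1 is not regular for I. Hence

−bS(ζ−n) = St/R + bS(m+n) ∈ E.

Since E has period b, we conclude that St/R ∈ E.

Finally, choose j with q^j/R ∈ ℤ_p. Since q ≡ 1 (mod b), we have q^j E′ ⊆ E′. The conclusion just obtained applies to every element of q^j E′. Therefore

(q^j S/R) E′ ⊆ E.

This proves Theorem 3. ∎

## 6. Proof of Corollary 4

A binary word has the same degree as its sequence of first differences modulo 2. Each of the three words in part 1 therefore has the degree of some χ|ℤ:

- The Thue–Morse word t satisfies t(n) − t(n−1) ≡ 1 + v₂(n) (mod 2). Take p = 2 and χ(n) = (−1)^{v₂(n)}. Up to renaming letters, χ|ℤ is the period-doubling word.
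- The paperfolding word is χ|ℤ for p = 2 and χ(2^s m) = m mod 4, where m is odd.
- The Mephisto Waltz word W is the fixed point of 0 ↦ 001, 1 ↦ 110 starting with 0. It records the parity of the number of ternary digits 2. For n = 3^s m with 3 ∤ m, we have (−1)^{W(n)−W(n−1)} = (−1)^s (m/3), where (m/3) is the Legendre symbol. This defines χ for p = 3.

**Part 1.** Let b and d be positive integers coprime to p. If r(1+dℤ) ⊆ 1+bℤ, then r is an integer with r ≡ 1 (mod b), and b divides rd. Hence b divides d. Conversely, if b divides d, then r = 1 works. By Theorem 3,

χ|(1+bℤ) ≥ χ|(1+dℤ) if and only if b divides d.

All these words are aperiodic and lie below χ|ℤ. The powers of one prime other than p give an infinite descending chain. The primes other than p give an infinite antichain.

**Part 2.** The shortened word is χ|(ℤ∖3ℤ) for χ(n) = (−1)^{v₂(n)}. Every set rℤ contains 0, so none is contained in ℤ∖3ℤ. Apply Theorem 3.

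**Part 3.** Both words are uniformly recurrent, with dominant eigenvalues 2 and 3. Apply Theorem 2. ∎

## References

- **[BGKPV]** V. Berthé, H. Goulet-Ouellet, T. Karimov, D. Perrin, M. Vahanwala, *Preservation theorems for transducer outputs*, arXiv:2606.30013 (2026).
- **[CLR]** É. Charlier, J. Leroy, M. Rigo, *Asymptotic properties of free monoid morphisms*, Linear Algebra Appl. 500 (2016); arXiv:1507.00206.
- **[Du]** F. Durand, *Cobham's theorem for substitutions*, J. Eur. Math. Soc. 13 (2011); arXiv:1010.4009.
- **[DR]** F. Durand, M. Rigo, *Syndeticity and independent substitutions*, Adv. Appl. Math. 42 (2009); arXiv:0907.4583.
- **[EHK]** J. Endrullis, D. Hendriks, J. W. Klop, *Degrees of streams*, Integers 11B (2011), A6.
- **[EKKS]** J. Endrullis, J. Karhumäki, J. W. Klop, A. Saarela, *Degrees of infinite words, polynomials, and atoms (extended version)*, arXiv:1803.03158 (2018).
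- **[P]** Yu. L. Pritykin, *Finite-automaton transformations of strictly almost-periodic sequences*, Math. Notes 80 (2006).
- **[Sh]** J. C. Shepherdson, *The reduction of two-way automata to one-way automata*, IBM J. Res. Develop. 3 (1959).
- **[STEM]** D. Sprunger, W. Tune, J. Endrullis, L. S. Moss, *Eigenvalues and transduction of morphic sequences: extended version*, arXiv:1406.1754 (2014).
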